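\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\re}{\operatorname{Re}}

\title[$p$-adic groups without unique products]{Non-soluble $p$-adic analytic groups do not have unique products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a $p$-adic analytic group with a non-soluble Lie algebra never has the unique product property. Hence a uniform pro-$p$ group has this property exactly when it is soluble; Craig and Linnell conjectured that all uniform groups have it. We also construct closed hyperbolic 3-manifolds whose groups do not have unique products. The proof combines a combinatorial lemma about two closed paths with the Hamiltonian dynamics of Dehn twists.
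\end{abstract}

\maketitle

\section{Introduction}

A group has {\em unique products} if for all non-empty finite subsets $A,B$ some element of $AB$ has exactly one expression $ab$ with $a\in A$, $b\in B$. This property is the classical tool for showing that a group algebra has no zero divisors and only trivial units \cite{Str}. It is the last link in the chain
$$\text{locally indicable}\Rightarrow\text{left-orderable}\Rightarrow\text{diffuse}\Rightarrow\text{unique products}$$
(see \cite{KR}). Torsion-free groups without unique products were found by Rips and Segev \cite{RS} and by Promislow \cite{Pro}. The counterexamples to Kaplansky's unit and zero divisor conjectures \cite{Gar,OAI} are necessarily of this kind.

There are also good reasons to expect unique products in a deep enough subgroup of finite index. Every residually finite hyperbolic group has such a subgroup, by Delzant \cite{Del}. So does every finitely generated discrete subgroup of $\SL_2(\C)$, by Kionke and Raimbault \cite{KR}. In the opposite direction, Bengi and Wise \cite{BW} recently built a finitely generated residually finite group which contains Promislow's group in each subgroup of finite index.

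For $p$-adic groups the natural deep subgroups are the uniform ones. Recall that a pro-$p$ group is {\em uniform} if it is finitely generated, powerful and torsion-free. Every compact $p$-adic analytic group has an open uniform subgroup \cite{DDMS}, and the principal congruence subgroups of $\SL_n(\Z_p)$ (of level at least $4$ if $p=2$) are the standard examples. Craig and Linnell \cite{CL} conjectured that {\em every uniform pro-$p$ group has unique products}. They proved that a uniform group without non-abelian free subgroups has a finite normal series with torsion-free abelian factors, which confirms the conjecture for such groups.

In this paper we show that the case they settled is the only case in which the conjecture holds.

\begin{theorem}\label{main}
Let $p$ be a prime and let $G$ be a $p$-adic analytic group whose Lie algebra is not soluble. Then every open subgroup of $G$ contains a $2$-generated subgroup without unique products. Therefore:
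\begin{enumerate}
\item for a uniform pro-$p$ group, having unique products, being diffuse, being left-orderable, being locally indicable and being soluble are all equivalent;
\item a compact $p$-adic analytic group has a subgroup of finite index with unique products if and only if it is virtually soluble.
\end{enumerate}
\end{theorem}

In particular, no congruence subgroup of $\SL_2(\Z_p)$ has unique products, although every finitely generated subgroup of $\SL_2(\Z)$ virtually has them. The theorem also covers the norm one groups of $p$-adic division algebras, which have no non-trivial unipotent elements.

The $2$-generated subgroups in Theorem \ref{main} are quotients of 3-manifold groups, and the combinatorial part of the proof applies to those groups themselves.

\begin{theorem}\label{hyp}
There are closed orientable hyperbolic $3$-manifolds of arbitrarily large volume whose fundamental groups do not have unique products.
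\end{theorem}

Torsion-free word-hyperbolic groups without unique products were known \cite{Ste}, but we know of no earlier example among the lattices of $\mathrm{PSL}_2(\C)$. The closest result is that the group of the Weeks manifold is not diffuse, which Kionke and Raimbault \cite{KR} verified by computer.

The proof of Theorem \ref{main} has a combinatorial part and an analytic part. In Section \ref{comb} we show that unique products fail as soon as a pair of non-trivial elements returns to itself under a suitable positive sequence of Nielsen moves. As in \cite{RS}, the finite sets are read off from labeled graphs; here they are just two cycles. In Section \ref{padic} we find such pairs arbitrarily close to the identity. In a $p$-adic group the Nielsen moves are time-one maps of flows. These are Goldman's twist flows, and they are Hamiltonian for the cup product form \cite{Gol84,Gol86,AMM}. We construct a linear combination of their Hamiltonians with a sufficiently non-degenerate critical point, by an analytic continuation over $\C$. The critical point gives a fixed pair which survives perturbation of the times of the flows, so these times can be taken to be positive integers. Kneser's classification of anisotropic $p$-adic groups reduces everything to type $A$.

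\section{Two relations that rule out unique products}\label{comb}

\subsection{Two closed paths}

\begin{lemma}\label{paths}
Let $x,y$ be non-trivial elements of a group $G$. Let $w$ be a non-empty product of the words $x$ and $yx$, and let $w'$ be a non-empty product of the words $x$ and $xy^{-1}$. If $w=w'=1$ in $G$, then $\langle x,y\rangle$ does not have unique products.
\end{lemma}

\begin{proof}
Let $A$ and $C$ be the sets of elements represented by the prefixes of $w$ and of $w'$. They are the vertex sets of two closed paths. If a path enters a vertex $g$ by the letter $s$ and leaves it by the letter $s'$, then $gs^{-1}$ and $gs'$ lie on that path. Call $\{s^{-1},s'\}$ the {\em type} of this passage.

The cyclic word $w$ does not contain $yy$, so its types are among
$$\{x^{-1},x\},\qquad\{x^{-1},y\},\qquad\{y^{-1},x\}.$$
The cyclic word $w'$ does not contain $y^{-1}y^{-1}$, so its types are among
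$$\{x^{-1},x\},\qquad\{x^{-1},y^{-1}\},\qquad\{y,x\}.$$
Every set in the first list meets every set in the second. Hence for all $a\in A$ and $c\in C$ there is $u\in\{x^{\pm1},y^{\pm1}\}$ with $au\in A$ and $cu\in C$. Since $u\ne1$, the equality $ac^{-1}=(au)(cu)^{-1}$ shows that $A\cdot C^{-1}$ has no unique product.
\end{proof}

\subsection{Periodic pairs}

For any group $G$ define two permutations of $G\times G$ by
$$S(x,y)=(x,yx),\qquad T(x,y)=(xy,y).$$
Both preserve the commutator $\kappa(x,y)=xyx^{-1}y^{-1}$.

\begin{definition}
A word in $S,T$ is {\em admissible} if it has the form
\begin{equation}\label{word}
W=S^{t_m}T^{t_{m-1}}\cdots T^{t_2}S^{t_1},
\end{equation}
where $m\ge3$ is odd and all $t_i$ are positive integers.
\end{definition}

\begin{lemma}\label{periodic}
If $x,y\neq1$ and $(x,y)$ is fixed by an admissible word $W$, then $\langle x,y\rangle$ does not have unique products.
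\end{lemma}

\begin{proof}
Apply $W$ one letter at a time. The first step gives $(x,yx)$. Each later step multiplies one coordinate on the right by the other. So the first coordinate of $W(x,y)$ is $xw$, where $w$ is a product of the words $x$ and $yx$. This product is non-empty because $T$ occurs in $W$. As $W$ fixes $(x,y)$, we get $w=1$.

Now apply $W^{-1}$, and record a pair $(g,h)$ as $(g,h^{-1})$. In this notation $S^{-1}$ multiplies the second coordinate on the left by the first, and $T^{-1}$ multiplies the first coordinate on the right by the second. The first step gives $(x,xy^{-1})$. So the first coordinate of $W^{-1}(x,y)$ is $xw'$, where $w'$ is a non-empty product of the words $x$ and $xy^{-1}$. Thus $w'=1$, and Lemma \ref{paths} applies.
\end{proof}

\subsection{Hyperbolic 3-manifolds}

Let $F_2=\langle a,b\rangle$ be the free group and put $\lambda=aba^{-1}b^{-1}$.

\begin{proof}[Proof of Theorem \ref{hyp}]
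Fix an admissible word $W$, say $STS$. Define $\psi\in\operatorname{Aut}(F_2)$ by $(\psi(a),\psi(b))=W(a,b)$, and put
$$\Gamma_k=\langle a,b\mid \psi^k(a)=a,\ \psi^k(b)=b\rangle .$$
The pair $(a,b)$ in $\Gamma_k$ is fixed by the admissible word $W^k$.

The automorphism $\psi$ fixes $\lambda$, and its matrix on $\Z^2$ has determinant $1$ and trace greater than $2$. So $F_2\rtimes_\psi\langle\mu\rangle$ is the group of a once-punctured torus bundle $M$ which is hyperbolic of finite volume (see \cite{Gue}). Its cusp subgroup is $\langle\lambda,\mu\rangle$. We use Thurston's Dehn surgery theorem for orbifolds \cite{Th,DM}. For large $k$, filling $M$ along $\mu$ with cone angle $2\pi/k$ gives a closed orientable hyperbolic orbifold, singular exactly along the core of the filling, and its volume tends to $\operatorname{vol}M$.

The group of this orbifold is obtained by adding the relation $\mu^k=1$, so it is $\Gamma_k\rtimes\Z/k$. Every element of finite order is conjugate to a power of $\mu$, so $\Gamma_k$ is torsion-free. Therefore $\Gamma_k$ is the group of a closed orientable hyperbolic 3-manifold of volume $(1+o(1))\,k\operatorname{vol}M$. It is not cyclic, so $a,b\ne1$. Now apply Lemma \ref{periodic}.
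\end{proof}

\begin{remark}
These manifolds are double branched covers of closures of alternating 3-braids. Their groups were known not to be left-orderable \cite{BGW,LW}.
\end{remark}

\section{Periodic pairs in $p$-adic groups}\label{padic}

\subsection{Preliminaries}

For a central simple algebra $D$ over a finite extension $K$ of $\Q_p$, let $\SL_1(D)$ be the group of elements of reduced norm $1$. Its Lie algebra $\mathfrak{sl}_1(D)$ consists of the elements of reduced trace $0$.

\begin{lemma}\label{reduce}
Let $G$ be a $p$-adic analytic group with non-soluble Lie algebra. Then for some $K$ and some $D$ of degree at least $2$, the group $G$ contains a copy of an open subgroup of $\SL_1(D)$.
\end{lemma}

\begin{proof}
By Levi's theorem the Lie algebra of $G$ has a simple subalgebra $\mathfrak s$. It is the Lie algebra of an absolutely simple simply connected group over a finite extension $K$ of $\Q_p$. If this group is $K$-isotropic, then $\mathfrak s$ has a non-zero nilpotent element, so it contains $\mathfrak{sl}_2(K)$ by the Jacobson--Morozov theorem. If it is anisotropic, then by Kneser's theorem it is $\SL_1(D)$ for a division algebra $D$ \cite[Theorem 6.5]{PR}. In both cases we have a subalgebra $\mathfrak{sl}_1(D)$ with $D$ of degree at least $2$. An embedding of $p$-adic Lie algebras integrates to an embedding of a sufficiently small open subgroup \cite[Part II, Chapter V]{Serre}.
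\end{proof}

Fix such an algebra $D$, of degree $n\ge2$, and put $s=[K:\Q_p]$. We regard $\g=\mathfrak{sl}_1(D)$ as a Lie algebra over $\Q_p$, of dimension $N=s(n^2-1)$. It carries the non-degenerate invariant form
$$\langle X,Y\rangle=\operatorname{Tr}_{K/\Q_p}\operatorname{Trd}(XY).$$
Let $\mathcal O$ be an order in $D$. For large $k$ the sets $U=\exp(p^k\mathcal O\cap\g)$ are open subgroups of $\SL_1(D)$, and they form a base of neighborhoods of $1$. Fix one of them. We write points of $U^2$ as $z=(x,y)=(e^X,e^Y)$, and use $(X,Y)\in\g^2$ as coordinates.

For $t\in\Z_p$ put $x^t=e^{tX}$ and
$$S^t(x,y)=(x,yx^t),\qquad T^t(x,y)=(xy^t,y).$$
These maps are analytic in $(t,z)\in\Z_p\times U^2$ and preserve $\kappa$. Let $\Lambda$ be the group generated by $S$ and $T$. We shall use the functions
$$H(z)=\tfrac12\langle X,X\rangle,\qquad 
E(t,z)=\tfrac12\langle\log(yx^t),\log(yx^t)\rangle=\sum_{k\ge0}E_k(z)t^k .$$
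The first coordinate of $TS^{j-1}(x,y)$ is $xyx^{j-1}$, which is conjugate to $yx^j$. Hence
\begin{equation}\label{EH}
E(j,z)=H(TS^{j-1}z)\qquad(j\in\Z).
\end{equation}

\subsection{Twists as Hamiltonian flows}

For $\varphi\in\Lambda$ let $\xi_\varphi$ be the vector field of the flow $\varphi^{-1}S^t\varphi$ on $U^2$. The next lemma is a version of Goldman's formula \cite{Gol86} (compare \cite{AMM}). We prove it directly, since we need it over $\Q_p$.

\begin{lemma}\label{form}
There is an analytic field $\omega$ of bilinear forms on the tangent spaces of $U^2$, non-degenerate near $(1,1)$, such that $\omega(\xi_\varphi,\cdot)=-d(H\circ\varphi)$ for all $\varphi\in\Lambda$.
\end{lemma}

\begin{proof}
View $z$ as a homomorphism $\rho\colon F_2\to U$, and let $F_2$ act on $\g$ through $\operatorname{Ad}\rho$. A tangent vector $\dot\rho$ is the same thing as a cocycle $u(g)=\dot\rho(g)\rho(g)^{-1}$, that is, a map $u\colon F_2\to\g$ with $u(gh)=u(g)+g\,u(h)$.

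For two cocycles $u,v$, the cup product $\langle u(g),g\,v(h)\rangle$ is a 2-cocycle with values in $\Q_p$. As $F_2$ is free, there is a function $f\colon F_2\to\Q_p$ with
$$f(gh)=f(g)+f(h)+\langle u(g),g\,v(h)\rangle .$$
It is unique up to adding a homomorphism, so $\omega(u,v)=f(\lambda)$ is well defined. The maps $S$ and $T$ are given by precomposition with automorphisms of $F_2$ fixing $\lambda$. Precomposing $f$ as well, we see that $\omega$ is $\Lambda$-invariant.

Evaluating $f$ on both sides of $ab=\lambda\cdot ba$ gives
$$\omega(u,v)=\langle u(a),a\,v(b)\rangle-\langle u(b),b\,v(a)\rangle-\langle u(\lambda),\lambda\,v(ba)\rangle .$$
So $\omega$ is analytic. At $(1,1)$ the action is trivial and $u(\lambda)=0$, so $\omega$ is non-degenerate there, and hence nearby.

The vector field of $S^t$ has $u(a)=0$, $u(b)=b\,X$ and $u(\lambda)=0$. Thus $\omega(u,v)=-\langle X,v(a)\rangle$. If $\dot X$ is the variation of $X$ along $v$, then $v(a)=\sum_{k\geq 0}(\operatorname{ad}X)^k\dot X/(k+1)!$. Therefore $\langle X,v(a)\rangle=\langle X,\dot X\rangle=dH(v)$. This proves the formula for $\varphi=1$, and the general case follows from invariance.
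\end{proof}

\subsection{Hessians over the complex numbers}\label{complex}

Fix a field embedding $\iota\colon\Q_p\to\C$; it need not be continuous. Then $D\otimes_{\Q_p}\C\cong M_n(\C)^s$. In this subsection $z=(x,y)=(e^X,e^Y)$ is a pair close to the identity in the group $\SL_n(\C)^s$ of block diagonal matrices, and $\langle X,Y\rangle=\operatorname{tr}XY$. The maps $S,T$ and the functions $E,E_k$ are defined by the same formulas as before.

A {\em root} is a difference of two different eigenvalues of the same block of $X$. Suppose that the eigenvalues $\theta_1,\dots,\theta_n$ of a block of $X$ are distinct, and write the corresponding block of $y$ in an eigenbasis. For $I\subseteq\{1,\dots,n\}$ let $y_I$ be the principal minor. Put
$$m_k=y_{\{1,\dots,k\}},\qquad m_k'=y_{\{1,\dots,k-1,k+1\}},\qquad m_0=m_n=1 .$$

\begin{definition}
The pair $z$ is {\em general} if
\begin{enumerate}
\item[(i)] every block of $X$ and every block of $y$ has distinct eigenvalues;
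\item[(ii)] the ratio of two roots $\alpha,\beta$ is not real, unless they come from the same two eigenvalues;
\item[(iii)] for every block, every numbering of its eigenvalues and $1\le k<n$, we have $m_k\ne0$ and $m_km_k'\ne m_{k-1}m_{k+1}$.
\end{enumerate}
\end{definition}

General pairs form an open dense set. Indeed, (i) and (ii) are clearly open and dense conditions. For fixed $X$, each inequality in (iii) is a polynomial condition on the block of $y$. It holds for a suitable matrix in $\SL_2(\C)$ placed in rows and columns $k,k+1$. Near a general pair the roots are holomorphic functions of $z$.

\begin{lemma}\label{squares}
Let $z$ be general and let $\alpha$ be a root. Then some finite linear combination of the functions $E_k$ has a critical point at $z$ with Hessian $d\alpha\otimes d\alpha$.
\end{lemma}

\begin{proof}
Fix coordinates near $z$. By duality it is enough to prove the following. Let $\mathcal D=\sum\sigma_{ij}\partial_i\partial_j+\sum\tau_i\partial_i$ be an operator with constant coefficients, $\sigma$ symmetric, such that $(\mathcal DE_k)(z)=0$ for all $k$. Then $\sigma(d\alpha,d\alpha)=0$.

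The hypothesis says that $(\mathcal DE)(t,z)=0$ for small $t$. The function $E$ is half the sum of the squares of the logarithms of the eigenvalues of $ye^{tX}$. By (i), the values of $t\in\C$ for which a block of this matrix has a multiple eigenvalue form a discrete set not containing $0$. We can continue $E$ holomorphically along any path in $t$ avoiding this set, for all pairs close enough to $z$. The identity $(\mathcal DE)(t,z)=0$ is preserved. We shall continue to the far end of a ray and compute the asymptotics there.

By (ii) there is $\zeta\in\C$ such that, at $z$,
\begin{equation}\label{zeta}
0<\re(\zeta\alpha)<|\re(\zeta\beta)|\qquad\text{for all roots }\beta\ne\pm\alpha .
\end{equation}
Number the eigenvalues in each block so that $\re(\zeta\theta_i)$ decreases, and call the roots $\alpha_k=\theta_k-\theta_{k+1}$ {\em simple}. By \eqref{zeta} the root $\alpha$ is simple. Let $t$ tend to infinity along the ray through $\zeta$, and put $q_\beta=e^{-t\beta}$ for every simple root $\beta$. All $q_\beta$ tend to $0$ exponentially, and $q_\beta/q_\alpha$ tends to $0$ exponentially for $\beta\ne\alpha$.

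Consider one block and write $q_k$ for $q_{\alpha_k}$. We look for the eigenvalues of $ye^{tX}$ in the form $r_ie^{t\theta_i}$. Put $r_I=\prod_{i\in I}r_i$ and $\theta_I=\sum_{i\in I}\theta_i$. For $|I|=k$, the expression $q^I=e^{t(\theta_I-\theta_1-\dots-\theta_k)}$ is a monomial in $q_1,\dots,q_{n-1}$. It equals $1$ for $I=\{1,\dots,k\}$, equals $q_k$ for $I=\{1,\dots,k-1,k+1\}$, and has degree at least $2$ otherwise. Comparing characteristic polynomials, we need
\begin{equation}\label{system}
\sum_{|I|=k}(r_I-y_I)\,q^I=0\qquad(k=1,\dots,n).
\end{equation}
Regard the $q_k$ as independent variables. At $q=0$ the system has the solution $r_k=m_k/m_{k-1}$, with a triangular invertible Jacobian. So it has a solution $r_i$ which is holomorphic in $q$ and in the pair, near $(0,z)$. The terms of degree one in \eqref{system} give, for $k<n$,
$$r_1\cdots r_k=m_k\bigl(1+c_kq_k+O(|q|^2)\bigr),\qquad c_k=\frac{m_km_k'-m_{k-1}m_{k+1}}{m_k^2},$$
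and $r_1\cdots r_n=1$. By (iii), $c_k\ne0$ at $z$.

Far along the ray, the continued logarithms of the eigenvalues are thus $t\theta_i+L_i$, where $L_i$ is some fixed branch of $\log r_i$. The contribution of the block to $E$ is
$$\tfrac12t^2\sum\theta_i^2+t\sum\theta_iL_i+\tfrac12\sum L_i^2 .$$
Summation by parts gives
$$\sum\theta_iL_i=\sum_{k<n}\alpha_k(L_1+\dots+L_k)+\theta_n(L_1+\dots+L_n),$$
so the coefficient of $q_k$ in this sum is $\alpha_kc_k$. Adding up the blocks, we get
$$E=t^2A_0+tA_1+A_2 .$$
Here $A_0$ depends only on the pair, while $A_1,A_2$ are holomorphic functions of the pair and of the $q_\beta$. The coefficient of $q_\beta$ in $A_1$ is $\beta c_\beta$, with $c_\beta\ne0$ at $z$.

Now substitute $q_\beta=e^{-t\beta}$ and apply $\mathcal D$ at $z$. Since $dq_\beta=-tq_\beta\,d\beta$, we obtain
$$0=P(t)+\sum_{\beta\text{ simple}}q_\beta\Bigl(t^3\beta c_\beta\,\sigma(d\beta,d\beta)+O(|t|^2)\Bigr)+O(|t|^3|q_\alpha|^2),$$
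where $P$ is a polynomial. All other terms tend to $0$, so $P=0$. Dividing by $t^3q_\alpha$ and passing to the limit gives $\alpha c_\alpha\,\sigma(d\alpha,d\alpha)=0$. As $\alpha c_\alpha\neq0$, the lemma follows.
\end{proof}

We also need enough independent covectors $d\alpha$. They come from the fact that a generic matrix is locally determined by its principal minors, up to conjugation by diagonal matrices (compare \cite{HL}).

\begin{lemma}\label{span}
On a dense open subset of $\SL_n(\C)^2$, the differentials of the coefficients of the characteristic polynomials of $x$ and of $yx^j$, $1\le j\le2^n$, span a space of dimension at least $n^2-1$.
\end{lemma}

\begin{proof}
The condition is Zariski open, so one point is enough. Take a diagonal matrix $x$ such that the products $x_I=\prod_{i\in I}x_{ii}$ are distinct for distinct sets $I$ of equal size. Take $y$ with non-zero entries and with $y_{ij}y_{jk}y_{ki}\ne y_{ik}y_{kj}y_{ji}$ for all distinct $i,j,k$. The tangent vectors $(\dot x,\dot y)$ with $\dot x$ diagonal form a space of dimension $(n-1)+(n^2-1)$. We show that those killed by all our differentials form a space of dimension at most $n-1$.

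For such a vector $\dot x=0$, because the eigenvalues of $x$ are distinct. Up to sign, the coefficients for $yx^j$ are $\sum_{|I|=k}y_Ix_I^j$. By Vandermonde's determinant, every principal minor $y_I$ has derivative zero. Write $\dot y_{ij}=\epsilon_{ij}y_{ij}$. The minors of sizes $1$ and $2$ give $\epsilon_{ii}=0$ and $\epsilon_{ij}=-\epsilon_{ji}$. The minors of size $3$ then give
$$(\epsilon_{ij}+\epsilon_{jk}+\epsilon_{ki})(y_{ij}y_{jk}y_{ki}-y_{ik}y_{kj}y_{ji})=0 .$$
Hence $\epsilon_{ij}=\epsilon_{i1}-\epsilon_{j1}$, and $\dot y$ is determined by $n-1$ numbers.
\end{proof}

Put $\Lambda_0=\{1\}\cup\{TS^j\mid 0\le j<2^n\}$, and let $\mathcal E$ be the countable family of functions $E_k\circ\varphi$, where $k\ge0$ and $\varphi\in\Lambda_0$. Since $\Lambda_0$ is finite, all these functions are holomorphic on one ball $\mathcal B$ around $(1,1)$.

\begin{lemma}\label{hessC}
For all $z$ in a dense open subset of $\mathcal B$, some finite linear combination of functions from $\mathcal E$ has a critical point at $z$ with Hessian of rank $N$.
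\end{lemma}

\begin{proof}
The maps $\varphi$ are biholomorphic. So on a dense open set all pairs $\varphi(z)$, $\varphi\in\Lambda_0$, are general, and the conclusion of Lemma \ref{span} holds in every block. Take such a point $z$. For every $\varphi\in\Lambda_0$ and every root $\alpha$ at $\varphi(z)$, Lemma \ref{squares} gives a combination of functions from $\mathcal E$ with a critical point at $z$ and Hessian $\ell\otimes\ell$, where $\ell=d(\alpha\circ\varphi)$.

The eigenvalues of a traceless block are linear combinations of its roots. So the span of these covectors $\ell$ contains the differentials of the coefficients of the characteristic polynomials of the blocks of $x$ and $yx^j$, $1\le j\le 2^n$. By Lemma \ref{span} there are $N$ linearly independent covectors $\ell$. Add up the corresponding combinations.
\end{proof}

\subsection{Closing an orbit}

We now return to the $p$-adic group $U$.

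\begin{lemma}\label{hessp}
There are a point $z_0\in U^2$ with both coordinates non-trivial, elements $\varphi_1,\dots,\varphi_l\in\Lambda$ and numbers $c_1,\dots,c_l\in\Z_p$ such that
\begin{enumerate}
\item $\omega$ is non-degenerate at $z_0$, and $d\kappa$ is surjective at $z_0$;
\item the function $h=\sum c_i\,H\circ\varphi_i$ has a critical point at $z_0$ with Hessian of rank at least $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a basis of $\g$ over $\Q_p$, and use it also for $\g\otimes\C$. Near the origin the functions in $\mathcal E$, and the coordinates of $\log\kappa$, are given by convergent power series in $(X,Y)$, both over $\Q_p$ and over $\C$. Their coefficients are obtained from the series for $\exp$ and $\log$ by the same algebraic operations in both cases. So the complex series are the images of the $p$-adic ones under $\iota$. In particular, a polynomial with integer coefficients in these series and their derivatives vanishes identically over $\Q_p$ if and only if it does over $\C$.

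Consider all minors of the matrix of first derivatives of the functions in $\mathcal E$. By Baire's theorem there is a complex point $z$ as in Lemma \ref{hessC} at which none of these minors vanishes, except those which vanish identically. Let $f_1,\dots,f_m\in\mathcal E$ be the functions in the combination given by that lemma. Number them so that $df_1,\dots,df_r$ are a basis of the span of $df_1,\dots,df_m$ at $z$. Choose an $r\times r$ minor $\Delta$ of these $r$ differentials with $\Delta(z)\neq 0$. All larger minors for $f_1,\dots,f_m$ vanish identically, so Cramer's rule gives identities
$$\Delta\,df_i=\sum_{j\le r}\Delta_{ij}\,df_j\qquad(r<i\le m),$$
where the $\Delta_{ij}$ are minors, up to sign. Put
$$Q_i=\Delta\Hess f_i-\sum_{j\le r}\Delta_{ij}\Hess f_j .$$
If a combination of $f_1,\dots,f_m$ has a critical point at $z$, then its Hessian there is a combination of the matrices $Q_i(z)$. So some combination of them has rank $N$. This is a Zariski open condition on the coefficients. Hence there are integers $n_i$ such that some $N\times N$ minor $R$ of $\sum n_iQ_i$ is a non-zero power series.

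The commutator map on $\SL_n(\C)$ is surjective \cite{Sho}, so it is a submersion on a dense open set. Hence some $N\times N$ minor $R'$ of the Jacobian of $\log\kappa$ is a non-zero power series too.

The series $R$ and $R'$ are therefore non-zero over $\Q_p$. A non-zero convergent series does not vanish on any open set. So we can choose a $p$-adic point $z_0$, as close to $(1,1)$ as we wish, with $R(z_0)R'(z_0)\ne0$ and $X,Y\ne0$. Then (1) holds. The function
$$h_0=\sum_{i>r}n_i\Bigl(\Delta(z_0)f_i-\sum_{j\le r}\Delta_{ij}(z_0)f_j\Bigr)$$
has a critical point at $z_0$, and its Hessian $\sum n_iQ_i(z_0)$ has rank at least $N$.

Let $J$ be the $\Q_p$-span of the 2-jets at $z_0$ of the functions $H\circ\varphi$, $\varphi\in\Lambda$. It is a subspace of a finite-dimensional space, so it is closed. For $\varphi\in\Lambda_0$, the 2-jet of $E(t,\varphi(\cdot))$ at $z_0$ is an analytic function of $t\in\Z_p$. By \eqref{EH} it lies in $J$ for $t\in\Z$, hence for all $t$. So its Taylor coefficients, which are the 2-jets of the functions $E_k\circ\varphi$, lie in $J$. Thus $h_0$ has the same 2-jet at $z_0$ as a combination $\sum c_i\,H\circ\varphi_i$. Multiplying by a power of $p$ we get $c_i\in\Z_p$.
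\end{proof}

\begin{lemma}\label{closing}
There is a pair of non-trivial elements of $U$ fixed by an admissible word.
\end{lemma}

\begin{proof}
Take $z_0,\varphi_i,c_i,h$ from Lemma \ref{hessp}. Put $V=\sum c_i\xi_{\varphi_i}$ and
$$\Psi_\varepsilon=(\varphi_1^{-1}S^{\varepsilon c_1}\varphi_1)\cdots(\varphi_l^{-1}S^{\varepsilon c_l}\varphi_l),\qquad\varepsilon\in\Z_p .$$
Then $\Psi_0$ is the identity, and the derivative of $\Psi_\varepsilon$ in $\varepsilon$ at $0$ is $V$. By Lemma \ref{form} we have $\omega(V,\cdot)=-dh$. As $\omega$ is non-degenerate at $z_0$, we get $V(z_0)=0$. Differentiating the same identity shows that the derivative of $V$ at $z_0$ has the same rank as $\Hess h$, which is at least $N$.

Since $d\kappa$ is surjective at $z_0$, there is a chart $(\log\kappa,\eta)$ around $z_0$, where $\eta$ takes values in $\Q_p^N$. We take it so small that both coordinates of all its points are non-trivial. The maps $\Psi_\varepsilon$ preserve $\kappa$. So for small $\varepsilon$ and $z$ near $z_0$, the point $z$ is fixed if and only if $\eta(\Psi_\varepsilon z)=\eta(z)$. Write
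$$\eta(\Psi_\varepsilon z)-\eta(z)=\varepsilon\,g(\varepsilon,z)$$
with $g$ analytic. In this chart $V=(0,g(0,\cdot))$. Hence $g(0,z_0)=0$, and $\partial_zg(0,z_0)$ has rank $N$. By the implicit function theorem there are $\varepsilon\ne0$ and a point $z_1$ in the chart such that $g(\varepsilon,z_1)=0$ and $\partial_zg(\varepsilon,z_1)$ has rank $N$. Fix them.

For $\mathbf t=(t_1,\dots,t_m)\in\Z_p^m$ let $W_{\mathbf t}$ be the map given by formula \eqref{word}. Every $\varphi_i$ is a word in $S^{\pm1},T^{\pm1}$. So, inserting zero exponents if necessary, we have $\Psi_\varepsilon=W_{\mathbf t^0}$ for some odd $m\ge3$ and some $\mathbf t^0\in\Z_p^m$. The function $\eta(W_{\mathbf t}z)-\eta(z)$ is analytic near $(\mathbf t^0,z_1)$. It vanishes at this point, and its derivative in $z$ has rank $N$ there. By the implicit function theorem again, for every $\mathbf t$ close to $\mathbf t^0$ it has a zero $z$ in the chart. As $W_{\mathbf t}$ preserves $\kappa$, this zero is a fixed point of $W_{\mathbf t}$. Finally, the positive integers are dense in $\Z_p$, so we may take all $t_i$ to be positive integers.
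\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
An open subgroup of $G$ has the same Lie algebra as $G$. By Lemma \ref{reduce} it contains a copy of one of the groups $U$. By Lemmas \ref{closing} and \ref{periodic}, the group $U$ has a $2$-generated subgroup without unique products.

Let $G$ be uniform. If it has unique products, then its Lie algebra is soluble by what we have just proved. So $G$ has an open soluble subgroup, and contains no non-abelian free subgroup. The same is true if $G$ is soluble. In either case, by \cite{CL}, $G$ has a finite normal series with torsion-free abelian factors. Hence it is soluble and locally indicable. Together with the chain of implications in the introduction, this gives (1).

A compact $p$-adic analytic group has an open uniform subgroup, and its subgroups of finite index are open \cite{DDMS}. If one of them has unique products, then the Lie algebra is soluble, so the group is virtually soluble. Conversely, if the group is virtually soluble, then an open uniform subgroup has no non-abelian free subgroups, and it has unique products by \cite{CL}. This gives (2).
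\end{proof}

\section{What about units? Some open questions}

Theorem \ref{main} shows that unique products cannot be used to prove the unit conjecture for non-soluble uniform groups. It does not produce a non-trivial unit.

\begin{question}
Can the group algebra of a uniform pro-$p$ group over a field have a non-trivial unit? Can this happen for one of the hyperbolic groups $\Gamma_k$?
\end{question}

Lemma \ref{periodic} needs a word which begins and ends with the same letter. Up to a cyclic shift and the symmetry between $S$ and $T$, the only positive words in both letters that it misses are the powers of $ST$. A pair fixed by $(ST)^k$ satisfies the relations of the Fibonacci group
$$F(2,2k)=\langle x_i\ (i\in\Z/2k)\mid x_ix_{i+1}=x_{i+2}\rangle .$$
For $k=3$ this is Promislow's group, and for $k\ge4$ it is the group of a closed hyperbolic 3-manifold.

\begin{question}
Does $F(2,2k)$ have unique products for some $k\ge4$?
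\end{question}

\end{document}
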